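\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\prob}{\mathsf{P}}
\DeclareMathOperator{\expec}{\mathsf{E}}
\DeclareMathOperator{\cov}{\mathsf{Cov}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\thput}{\mathsf{Th}}
\newcommand{\thputD}{\mathsf{Th}_{\mathsf{D}}}
\newcommand{\val}{\mathsf{Val}}
\newcommand{\valD}{\mathsf{Val}_{\mathsf{D}}}
\newcommand{\om}{\hat\omega}
\newcommand{\busy}{\mathsf{b}}
\newcommand{\good}{\mathsf{g}}

\title{The Price of Decentralized Signaling under Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A service system with $K$ locations uses information to persuade a customer to join. Mirzavand Boroujeni, Iyer, and Cooper showed that if the locations' states are independent, then decentralized signaling retains a fraction $1-(1-1/K)^K$ of the optimal centralized throughput. For arbitrarily correlated states, they placed the worst-case fraction between $1/K$ and $O(\log K/K)$. We extend the first guarantee to every pattern of dependence and close the gap in the second. If the states have a dependency graph with fractional chromatic number $\chi$, the worst-case fraction lies between $1-(1-1/K)^{K/\chi}$ and $1/\chi$, and the lower bound is exact for independent blocks of equal size. In particular, the worst case under arbitrary correlation is exactly $1/K$, even if all payoff covariances are negative. Stronger forms of negative dependence restore a constant guarantee: $1/4$ under pairwise negative quadrant dependence, $1/3$ under negative association, and the best possible $1/e$ under conditional negative quadrant dependence. Finally, we show that when the system values its locations differently, no multiplicative guarantee survives the removal of the assumption that prior mean payoffs are negative.
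\end{abstract}

\section{Introduction}\label{sec:intro}

An operator who knows more than its customers can influence them through what it discloses. When that knowledge is spread over many sites, it is convenient to let each site report on itself. The cost of doing so depends on how the sites are related, because a report about one site may also be evidence about another. Two situations illustrate the possibilities.

\medskip\noindent\textbf{Regional clinics:} A health network runs a few clinics in each of many towns. Clinics in one town share staff and patients, while different towns are unrelated. If each clinic posts its own status, is the loss governed by the number of clinics in a town or by the number in the network?\hfill$\square$

\medskip\noindent\textbf{A fixed pool of demand:} A known number of appointments is spread at random over several service centers. Congestion at one center is then good news about the others. Does this kind of dependence help or hurt decentralized reporting?\hfill$\square$

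\medskip
\citet{MIC}, henceforth MIC, introduced a model in which such questions can be posed. They analyzed the two extremes of independent and arbitrarily correlated locations. We sharpen their result for the second extreme and treat the range in between.

\subsection{Model summary and contributions}

A customer joins one of $K$ locations or leaves. A centralized mechanism sends her a signal based on the states of all locations. In a decentralized mechanism, each location sends a signal based on its own state and its own randomness. Let $\thput$ and $\thputD$ be the best joining probabilities, or throughputs, in the two modes.

For independent locations, MIC proved the tight bound $\thputD\ge[1-(1-1/K)^K]\thput$ (their Theorems~2 and~3). For arbitrary correlation, they proved $\thputD\ge\thput/K$ and gave an example with $\thputD/\thput=O(\log K/K)$ (their Theorems~5 and~6). They asked whether negative correlation allows better bounds, and whether their guarantee for heterogeneous preferences (their Theorem~4) holds without its extra assumption. Our contributions are the following.

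\begin{enumerate}
\item \textbf{A guarantee for every dependency graph:} Theorem~\ref{thm:guarantee} gives
\[
\thputD\ge\Bigl[1-\bigl(1-\tfrac1K\bigr)^{K/\chi}\Bigr]\thput ,
\]
where $\chi$ is the fractional chromatic number of a dependency graph of the states. The two guarantees of MIC are the cases $\chi=1$ and $\chi=K$.

\item \textbf{Matching examples:} Our main result, Theorem~\ref{thm:tight}, shows that no graph admits a guarantee above $1/\chi$, and it gives the exact worst case for every partition of the locations into independent blocks. With a single block, the worst case is exactly $1/K$. For $K=2$, $10$, and $100$, the upper bounds of $67\%$, $26\%$, and $5\%$ in MIC thus become $50\%$, $10\%$, and $1\%$, which are optimal.

\item \textbf{Negative dependence:} Negative covariances do not improve on $1/K$ (Corollary~\ref{cor:K}). Stronger notions give guarantees of $1/4$, $1/3$, and $1/e$ for all $K$ (Theorem~\ref{thm:negative}). None of these notions allows a constant above $1/e$ (Theorem~\ref{thm:negative-tight}). In the worst case, negative dependence is therefore less favorable than independence, for which the constant is $1-1/e$.

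\item \textbf{Heterogeneous preferences:} Without the extra assumption of MIC, there is no positive multiplicative guarantee for any $K\ge2$. The decentralized value can be as small as the $K$th power of the centralized value, up to a factor depending on $K$, and no smaller (Theorem~\ref{thm:hetero}).
\end{enumerate}

We do not determine every constant. For a general graph, our two bounds differ by a factor that is at most $e/(e-1)$ and tends to one as $\chi$ grows. Under negative association alone, we place the best constant in $[1/3,1/e]$.

\subsection{Related work}

We work in the Bayesian persuasion framework of \citet{KG}, and MIC is the closest earlier paper. The proof of Theorem~\ref{thm:guarantee} is a short extension of their argument, in which each location simulates the centralized mechanism. Our hard instances borrow the three kinds of payoff in their correlated example: rare and large, mildly negative, and prohibitive.

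Guarantees of the form $1-1/e$ for independent actions also appear in \citet{DX} and \citet{GHHS}. \citet{AGZ} study senders who observe conditionally independent signals about a common state. Recently, \citet{JWX} considered a receiver whose payoff is the sum of independent, separately observed coordinates, and obtained a tight quadratic guarantee. Their results concern a different decision problem, but two of their devices have counterparts here. Their sparse pooling, like our mechanisms in Section~\ref{sec:negative}, relies on the event that exactly one source pools. Their coordinatewise pooling bound is the argument behind Theorem~\ref{thm:hetero}(a).

Fractional colorings as a measure of dependence were used by \citet{Janson}. Chromatic parameters govern guarantees for correlated prophet inequalities in \citet{Correa} and for auctions with interdependent values in \citet{Feldman}. Prophet inequalities under negative dependence go back to \citet{RSC}, and isolating a single event using only pairwise information is the idea of \citet{VV}. Our main construction uses the fact that a bounded sequence has nearly equal averages on adjacent blocks at a random dyadic scale. We take this fact and its martingale proof from \citet{Drucker}; see also \citet{QV}.

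Section~\ref{sec:model} describes the model. Section~\ref{sec:graph} treats dependency graphs, Section~\ref{sec:negative} negative dependence, and Section~\ref{sec:hetero} heterogeneous preferences. The main construction and the supporting lemmas are in Section~\ref{sec:proofs}.

\section{The model}\label{sec:model}

We follow MIC. Location $k\in[K]=\{1,\dots,K\}$ has a random state $\om_k$ in a finite set $\Omega_k$, and $\om=(\om_1,\dots,\om_K)$ has distribution $\mu$. The customer receives the payoff $H_k=h_k(\om_k)\in\mathbb R$ if she joins location $k$, and zero if she leaves.

The system commits to a \emph{mechanism} $\sigma$, which sends a signal $\hat s$ from a finite set $S$ with conditional probabilities $\sigma(s|\omega)$. The mechanism is \emph{decentralized} if $S=S_1\times\dots\times S_K$ and $\sigma(s|\omega)=\prod_k\sigma_k(s_k|\omega_k)$. The customer maximizes her posterior expected payoff and breaks ties in the system's favor. Thus, the throughput of $\sigma$ is
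\begin{equation}\label{eq:T}
T(\sigma)=\prob\Bigl(\hat s\in\bigcup_{k}J_k\Bigr),
\qquad\text{where}\quad
J_k=\bigl\{s\in S:\expec[H_k\ind\{\hat s=s\}]\ge0\bigr\}.
\end{equation}
We write $\thput$ for the supremum of $T(\sigma)$ over all mechanisms and $\thputD$ for the supremum over decentralized ones.

Call disjoint events $R_1,\dots,R_K$, which may depend on auxiliary randomization, \emph{admissible} if $\expec[H_k\ind_{R_k}]\ge0$ for every $k$. Under any mechanism, the events that the customer joins the respective locations are admissible. Conversely, if the system sends signal $k$ on an admissible $R_k$, then the customer joins some location whenever $R_k$ occurs. Hence
\begin{equation}\label{eq:admissible}
\thput=\max\Bigl\{\sum_k\prob(R_k):R_1,\dots,R_K\text{ admissible}\Bigr\}.
\end{equation}
The maximum is attained because this is a bounded linear program in the variables $\prob(R_k|\om=\omega)$. In proofs of guarantees, we fix a maximizer and put $T_k=\prob(R_k)$, so that $\sum_kT_k=\thput\le1$.

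\section{A guarantee for correlated locations}\label{sec:graph}

A graph $G$ on $[K]$ is a \emph{dependency graph} for $\mu$ if $\om_A$ and $\om_B$ are independent whenever $A$ and $B$ are disjoint sets with no edge between them. The empty graph describes independent locations, and the complete graph imposes no restriction. Let $N(k)$ be the set of neighbors of $k$. A set of locations is \emph{stable} if it contains no edge; the states in a stable set are mutually independent. The fractional chromatic number of $G$ is given by the dual linear programs
\begin{equation}\label{eq:chi}
\chi=\min_{w\ge0}\Bigl\{\sum_Iw_I:\sum_{I\ni k}w_I\ge1\ \ \forall k\Bigr\}
=\max_{y\ge0}\Bigl\{\sum_ky_k:\sum_{k\in I}y_k\le1\ \ \forall I\Bigr\},
\end{equation}
where $I$ ranges over stable sets. We have $1\le\chi\le\Delta+1\le K$, where $\Delta$ is the maximum degree.

\begin{theorem}\label{thm:guarantee}
If $\mu$ has a dependency graph with fractional chromatic number $\chi$, then
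\[
\thputD\ \ge\ 1-\Bigl(1-\frac{\thput}{K}\Bigr)^{K/\chi}\ \ge\ \Bigl[1-\Bigl(1-\frac1K\Bigr)^{K/\chi}\Bigr]\thput\ \ge\ \bigl(1-e^{-1/\chi}\bigr)\thput .
\]
\end{theorem}

For the clinics of the introduction, $\chi$ is the largest number of clinics in one town. The last bound does not depend on the size of the network.

\begin{proof}
Fix a stable set $I$. Let each $k\in I$ send $1$ with probability $\prob(R_k|\om_k)$ and $0$ otherwise, and let the other locations send a constant signal. The pairs $(\om_k,\hat s_k)$, $k\in I$, are independent. So, on a signal vector with $s_k=1$ and $k\in I$, the posterior mean of $H_k$ is $\expec[H_k|R_k]\ge0$. It follows that
\begin{equation}\label{eq:stable}
1-\thputD\le\prod_{k\in I}(1-T_k).
\end{equation}
Raise \eqref{eq:stable} to the power $w_I$, with $w$ optimal in \eqref{eq:chi}, and multiply over $I$. Together with the AM--GM inequality, this gives
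\[
(1-\thputD)^\chi\le\prod_k(1-T_k)\le(1-\thput/K)^K,
\]
which is the first claim. The second holds because $x\mapsto1-(1-x/K)^{K/\chi}$ is concave on $[0,1]$ and vanishes at zero. The third holds because $(1-1/K)^K\le1/e$.
\end{proof}

The mechanism just described silences every location outside one stable set, which may seem wasteful. Our main result shows that little more can be done in the worst case. Let $\rho(G)$ be the infimum of $\thputD/\thput$ over systems that have $\thput>0$ and dependency graph $G$.

\begin{theorem}\label{thm:tight}
Let $G$ be a graph on $[K]$ with fractional chromatic number $\chi$.
\begin{enumerate}
\item[\textup{(a)}] We have $1-(1-1/K)^{K/\chi}\le\rho(G)\le1/\chi$.
\item[\textup{(b)}] If $G$ is a disjoint union of cliques of sizes $d_1,\dots,d_m$, then
\[
\rho(G)=\min\Bigl\{1-\prod_{j=1}^m\Bigl(1-\frac{\theta_j}{d_j}\Bigr):\theta\ge0,\ \sum_j\theta_j=1\Bigr\}.
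\]
In particular, $\rho(G)=1-(1-1/K)^{K/d}$ if every clique has size $d$.
\item[\textup{(c)}] If $mG$ denotes $m$ disjoint copies of $G$, then $\lim_{m\to\infty}\rho(mG)=1-e^{-1/\chi}$.
\end{enumerate}
\end{theorem}

Since $mG$ has the same fractional chromatic number as $G$, part~(c) shows that $1-e^{-1/\chi}$ is the best guarantee that depends on $\chi$ alone. All three parts rest on the next proposition, which is proved in Section~\ref{sec:proof-graph}.

\begin{proposition}\label{prop:main}
Let $\mu^0$ be a distribution with full support on $\{\bot,\busy\}^K$ and dependency graph $G$. Suppose that, under $\mu^0$, there are disjoint events $E_k\subseteq\{\om_k=\busy\}$, possibly depending on auxiliary randomization, with probabilities $\tau_k$. For every $\epsilon>0$, there is a system with dependency graph $G$ such that:
\begin{enumerate}
\item[\textup{(i)}] $\thput\ge\sum_k\tau_k-\epsilon$;
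\item[\textup{(ii)}] for every decentralized mechanism, there is a random stable set $\hat I$ with
\[
\prob(\hat s\in J_k)\le\tau_k\prob(k\in\hat I)+\sum_{\ell\in N(k)}\mu^0(\om_k=\om_\ell=\busy)+\epsilon\qquad\text{for all }k;
\]
\item[\textup{(iii)}] $\cov(H_k,H_\ell)<0$ whenever $\{\om_k=\busy\}$ and $\{\om_\ell=\busy\}$ are negatively correlated under $\mu^0$.
\end{enumerate}
\end{proposition}

Here is the idea. State $\bot$ is prohibitively bad and state $\busy$ is mildly bad. We add a long ladder of rare good states, each rung much rarer than the one below. Pooling with these states is what makes $\busy$ acceptable. When location $k$ is on a rung, its neighbors are usually on lower rungs. A centralized mechanism can credit the event to $k$, since the neighbors lose only a negligible share of their much more common states. In a decentralized mechanism, $k$ benefits from the event only if it speaks while its neighbors stay silent. The ladder is arranged so that no location can tell from its own rung whether it is the one on top.

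\begin{proof}[Proof of Theorem~\ref{thm:tight}]
\textsf{Part (a).} The lower bound is Theorem~\ref{thm:guarantee}. For the upper bound, let $y$ be optimal in \eqref{eq:chi}, and note that $y_k\le1$. Under $\mu^0$, let the locations be independently in state $\busy$ with probability $\zeta\in(0,1)$. Let $E_k$ be the event that $k$ is the only location in state $\busy$ and that an independent coin of bias $y_k$ shows heads. Then $\tau_k=\zeta(1-\zeta)^{K-1}y_k$. Apply Proposition~\ref{prop:main} with $\epsilon=\zeta^2$. Since $\sum_{k\in\hat I}y_k\le1$, a union bound in \eqref{eq:T} gives
\[
\thputD\le\zeta+(K^2+K)\zeta^2,\qquad\text{while}\qquad\thput\ge\chi\zeta(1-\zeta)^{K-1}-\zeta^2 .
\]
Now let $\zeta\to0$.

\textsf{Part (b).} Let $C_1,\dots,C_m$ be the cliques, and put $\theta_j=\sum_{k\in C_j}T_k/\thput$. Apply \eqref{eq:stable} to a set that contains, from each clique, a location with the largest $T_k$. This gives $\thputD\ge1-\prod_j(1-\thput\cdot\theta_j/d_j)$. A product of nonnegative, nonincreasing linear functions is convex, so the right side is concave in $\thput\in[0,1]$. It is therefore at least $\thput\cdot[1-\prod_j(1-\theta_j/d_j)]$, which proves the lower bound.

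For the upper bound, fix any feasible $\theta$. Under $\mu^0$, let the cliques be independent. With probability $1-\zeta$, a clique is \emph{regular}: one uniformly chosen member is in state $\busy$ and the rest are in state $\bot$. Otherwise, its states are uniform on $\{\bot,\busy\}^{C_j}$. Independently, draw a clique according to $\theta$. Let $E_k$ be the event that the drawn clique is regular and that $k$ is its member in state $\busy$. Then $\tau_k=(1-\zeta)\theta_j/d_j$ for $k\in C_j$.

Proposition~\ref{prop:main} gives a system with $\thput\ge1-\zeta-\epsilon$. A stable set meets each clique at most once, so every decentralized mechanism satisfies
\[
\sum_{k\in C_j}\prob(\hat s\in J_k)\le\theta_j/d_j+K^2\zeta+K\epsilon .
\]
States and signals in different components of $G$ are independent. Hence, for $k\in C_j$, whether $\hat s\in J_k$ is almost surely determined by $\hat s_{C_j}$, and
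\begin{equation}\label{eq:components}
T(\sigma)=1-\prod_j\Bigl[1-\prob\Bigl(\hat s\in\bigcup_{k\in C_j}J_k\Bigr)\Bigr].
\end{equation}
Letting $\zeta,\epsilon\to0$ gives the upper bound. If all cliques have the same size, the minimum is attained at $\theta_j=1/m$ by the AM--GM inequality.

\textsf{Part (c).} Theorem~\ref{thm:guarantee} gives $\rho(mG)\ge1-e^{-1/\chi}$. For the converse, take $m\ge2$ independent copies of the distribution and events in part~(a), with $\zeta=m^{-2/3}$. Say that a copy succeeds if one of its events occurs, which has probability $p=\chi\zeta(1-\zeta)^{K-1}$. Choose a successful copy uniformly at random, if there is one, and retain only its event. The retained events are disjoint and have probabilities
\[
\tau_k=\frac{y_k}{m\chi}\bigl[1-(1-p)^m\bigr].
\]
Apply Proposition~\ref{prop:main} to $mG$ with $\epsilon=\zeta^2$. Since $mp\to\infty$, we get $\thput\to1$. Within each copy, the probabilities $\prob(\hat s\in J_k)$ sum to at most $1/(m\chi)+(K^2+K)m^{-4/3}$. Applying \eqref{eq:components} to the copies yields $\limsup_m\thputD\le1-e^{-1/\chi}$.
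\end{proof}

The case of a single clique removes the logarithm from Theorem~6 of MIC.

\begin{corollary}\label{cor:K}
For every $K\ge2$ and $\epsilon>0$, there is a $K$-location system with
\[
\thput\ge1-\epsilon,\qquad\thputD\le\frac1K+\epsilon,\qquad\cov(H_k,H_\ell)<0\ \text{ for all }k\ne\ell .
\]
\end{corollary}

\begin{proof}
Use the system in the proof of Theorem~\ref{thm:tight}(b) with $m=1$. Under $\mu^0$, the covariance of $\ind\{\om_k=\busy\}$ and $\ind\{\om_\ell=\busy\}$ tends to $-1/K^2$ as $\zeta\to0$. Proposition~\ref{prop:main}(iii) therefore applies for small $\zeta$.
\end{proof}

The systems in the proof of Theorem~\ref{thm:tight}(a) have throughput tending to zero, and in that limit the first bound of Theorem~\ref{thm:guarantee} gives a ratio of $1/\chi$. So $1/\chi$ is the exact worst case for every graph in the limit of small throughput. The exact value of $\rho(G)$ for a general graph remains open.

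\section{Negatively dependent locations}\label{sec:negative}

By Corollary~\ref{cor:K}, negative covariances are not enough for a constant guarantee. We now consider three stronger conditions. One of them is phrased in terms of the mechanisms that we will use.

A \emph{cutoff rule} of mass $q_k\in[0,1]$ has two signals, speaking and silence. Location $k$ speaks with probability $a_k(H_k)$, where, for $h$ in the support of $H_k$,
\[
a_k(h)=\min\Bigl\{1,\max\Bigl\{0,\frac{q_k-\prob(H_k>h)}{\prob(H_k=h)}\Bigr\}\Bigr\}.
\]
This function is nondecreasing in $h$ and continuous in $q_k$, and $\expec[a_k(H_k)]=q_k$. It equals one above some cutoff $\theta_k$ and zero below it, so $(H_k-\theta_k)a_k(H_k)=(H_k-\theta_k)^+$.

Two random variables $Y,Z$ are \emph{negatively quadrant dependent} (NQD) if $\cov(\phi(Y),\psi(Z))\le0$ for all nondecreasing $\phi,\psi$ \citep{Lehmann}. The payoffs are \emph{negatively associated} if the same inequality holds when $Y$ and $Z$ are disjoint subvectors of $(H_1,\dots,H_K)$ \citep{JP}. We call the payoffs \emph{conditionally NQD} if, for all $k\ne\ell$ and all cutoff rules at the remaining locations, $H_k$ and $H_\ell$ are NQD given that the remaining locations are silent, whenever this event has positive probability. Each of the last two conditions implies that the payoffs are pairwise NQD.

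The second situation in the introduction is conditionally NQD, by an argument in the style of \citet{KR}. Let the loads be independent log-concave integer variables conditioned on their sum $n$, as in a multinomial distribution, and let each payoff be strictly decreasing in the local load. The probability of silence is a log-concave function of the load, and log-concavity is preserved by products and convolutions. Given that the others are silent, two loads therefore have mass function proportional to $p_k(x)p_\ell(y)r(n-x-y)$ with $r$ log-concave. This is negative likelihood ratio dependence, which implies NQD \citep{Lehmann}.

\begin{theorem}\label{thm:negative}
Let $K\ge2$.
\begin{enumerate}
\item[\textup{(a)}] If the payoffs are pairwise NQD, then $\thputD\ge\thput/4$.
\item[\textup{(b)}] If they are negatively associated, then $\thputD\ge\frac{2-\thput}{2+\thput}\,\thput\ge\thput/3$.
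\item[\textup{(c)}] If they are conditionally NQD, then $\thputD\ge(1-1/K)^{K-1}\,\thput\ge\thput/e$.
\end{enumerate}
\end{theorem}

Under negative dependence, a location that speaks is bad news about every other location that speaks. We therefore count only the events on which exactly one location speaks. The proof uses the Poincar\'e--Miranda theorem \citep{Kulpa}: a continuous map $F$ from a box $\prod_k[0,T_k]\subset\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $k$, we have $F_k\le0$ on the face $q_k=0$ and $F_k\ge0$ on the face $q_k=T_k$.

\begin{proof}
Assume $\thput>0$. We use cutoff rules with $0\le q_k\le T_k$. Locations with $T_k=0$ are then always silent, and below $k$ denotes a location with $T_k>0$. Write $a_k$ for $a_k(H_k)$, and define
\[
W_k=\prod_{\ell\ne k}(1-a_\ell),\qquad z_k=\expec[W_k],\qquad u_k=\expec[a_kW_k].
\]
Thus $z_k$ is the probability that all locations other than $k$ are silent, and $u_k$ is the probability that only $k$ speaks. Note that $z_k\ge1-\sum_{\ell\ne k}T_\ell\ge T_k>0$. We have $\thputD\ge\sum_ku_k$ provided that, for each $k$,
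\begin{equation}\label{eq:obedience}
\expec[H_ka_kW_k]=\expec[(H_k-\theta_k)^+W_k]+\theta_ku_k\ge0 .
\end{equation}
To verify this condition, we will use the following consequence of admissibility:
\begin{equation}\label{eq:dual}
\expec[(H_k-\theta_k)^+]\ge\expec[(H_k-\theta_k)\ind_{R_k}]\ge-\theta_kT_k .
\end{equation}

\textsf{Part (a).} Take $q_\ell=T_\ell/2$ for all $\ell$. Since $W_k\ge1-\sum_{\ell\ne k}a_\ell$, every nonnegative nondecreasing $\phi$ satisfies
\[
\expec[\phi(H_k)W_k]\ge\expec[\phi(H_k)]\Bigl(1-\sum_{\ell\ne k}q_\ell\Bigr)\ge\tfrac12\expec[\phi(H_k)].
\]
With $\phi=a_k$, this gives $u_k\ge T_k/4$. Condition \eqref{eq:obedience} is immediate if $\theta_k\ge0$. If $\theta_k<0$, the display and \eqref{eq:dual} give $\expec[(H_k-\theta_k)^+W_k]\ge|\theta_k|q_k\ge|\theta_k|u_k$, so it holds again.

\textsf{A common step for (b) and (c).} Under either hypothesis,
\begin{equation}\label{eq:silence}
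\expec[\phi(H_k)W_k]\ge\expec[\phi(H_k)]\,z_k\qquad\text{for all nondecreasing }\phi .
\end{equation}
In (b), this holds because $W_k$ is a nonincreasing function of the other payoffs. In (c), take $A\subseteq[K]\setminus\{k,\ell\}$. Giving mass zero to the locations outside $A$ in the definition shows that $H_k$ and $H_\ell$ are NQD given that $A$ is silent. So $\phi(H_k)$ and $1-a_\ell$ have nonnegative conditional covariance, and hence
\begin{equation}\label{eq:monotone}
\expec[\phi(H_k)\mid A\text{ is silent}]\ \text{ is nondecreasing in }A\subseteq[K]\setminus\{k\}.
\end{equation}
This implies \eqref{eq:silence}.

Consider the continuous functions $F_k(q)=u_k-T_kz_k$. If $q_k=0$, then $F_k\le0$. If $q_k=T_k$, then $F_k\ge0$ by \eqref{eq:silence} with $\phi=a_k$. The Poincar\'e--Miranda theorem provides masses for which
\begin{equation}\label{eq:fixed}
u_k=T_kz_k\qquad\text{for all }k.
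\end{equation}
For these masses, \eqref{eq:silence} and \eqref{eq:dual} give $\expec[(H_k-\theta_k)^+W_k]\ge-\theta_kT_kz_k=-\theta_ku_k$. Thus \eqref{eq:obedience} holds, and it remains to bound $\sum_ku_k$.

\textsf{Part (b).} Let $M$ be the number of locations that speak, and let $P_i=\prob(M=i)$. Since $z_k\ge P_0$, equation \eqref{eq:fixed} gives $P_1=\sum_ku_k\ge\thput\cdot P_0$. Therefore
\[
\thput\ge\expec[M]\ge2-2P_0-P_1\ge2-(1+2/\thput)P_1 .
\]
Rearranging gives the claim.

\textsf{Part (c).} By \eqref{eq:monotone} and \eqref{eq:fixed}, location $\ell$ speaks with probability at most $T_\ell$ given that any set of other locations is silent. The chain rule yields $z_k\ge\prod_{\ell\ne k}(1-T_\ell)$. Put $y_\ell=T_\ell/\thput\ge T_\ell$. The weighted AM--GM inequality and the convexity of $x\log x$ give
\[
\frac{\sum_ku_k}{\thput}\ge\sum_ky_k\prod_{\ell\ne k}(1-y_\ell)\ge\prod_{\ell=1}^K(1-y_\ell)^{1-y_\ell}\ge\Bigl(1-\frac1K\Bigr)^{K-1}.\qedhere
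\]
\end{proof}

The next theorem shows that the constant $1/e$ in part~(c) is optimal. The example is a small perturbation of independent fair coins, in which signal vectors with several speakers are almost worthless.

\begin{theorem}\label{thm:negative-tight}
For every $K\ge2$ and $\epsilon>0$, there is a $K$-location system whose payoffs are both negatively associated and conditionally NQD, and for which
\[
\thput\ge1-2^{-K}-\epsilon\qquad\text{and}\qquad\thputD\le e^{-1+55/K}+\epsilon .
\]
\end{theorem}

\begin{proof}
Each location has three states, $\bot<\busy<\good$. For $\kappa,\delta>0$, give each $\omega\in\{\bot,\busy\}^K$ the weight $1+\kappa\,|\{k:\omega_k=\bot\}|$. Give the weight $\delta$ to each of the $K$ vectors with one entry $\good$ and all other entries $\bot$. Normalize to obtain $\mu$. Fix $\eta\in(0,1)$, and set
\[
h_k(\bot)=-1/\eta^2,\qquad h_k(\busy)=-1,\qquad h_k(\good)=\frac1{K\prob(\om_k=\good)} .
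\]
By Lemma~\ref{lem:example} in Section~\ref{sec:proofs}, both dependence properties hold when $\delta$ is small enough given $\kappa$. Choose $\kappa$ and $\delta$ so that, in addition, $\mu$ is within total variation distance $\eta$ of the uniform distribution on $\{\bot,\busy\}^K$.

Let $R_k$ occur if $\om_k=\good$, or if $k$ is selected in a uniform draw from the locations in state $\busy$. These events are disjoint. By symmetry, the second possibility has probability at most $1/K=\expec[H_k^+]$, so the events are admissible. Hence $\thput\ge1-2^{-K}-\eta$.

Now fix a decentralized mechanism. Lemma~\ref{lem:active} in Section~\ref{sec:proofs} applies with $C=1$. It labels each local signal active or inactive, with $a_k(\omega_k)$ the probability of an active signal in state $\omega_k$. Put $\pi_k=(a_k(\bot)+a_k(\busy))/2$, and split $J_k$ into three parts.
\begin{itemize}
\item The part where $k$ is inactive has probability at most $3\eta$, by part~4 of the lemma.
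\item Consider the part where $k$ and some other location are active. When $\om_k=\good$, all other locations are in state $\bot$. Parts~1 and~2 of the lemma bound the probability by $(K-1)\eta/K+\eta\le2\eta$.
\item The part where only $k$ is active has probability at most $\min\{1/K,\ \pi_k\prod_{\ell\ne k}(1-\pi_\ell)\}+\eta$, by part~2 of the lemma and the total variation bound.
\end{itemize}
With $\lambda=\sum_k\pi_k$, we obtain
\[
T(\sigma)\le6K\eta+\sum_k\min\bigl\{1/K,\ \pi_ke^{\pi_k-\lambda}\bigr\}.
\]
If $\lambda>4$, the sum is at most $\lambda e^{1-\lambda}\le4e^{-3}<1/e$. Suppose $\lambda\le4$, so that $e^\lambda<55$. A term with $\pi_k\le e^\lambda/K$ is at most $\pi_ke^{-\lambda}e^{55/K}$. Any other term is at most $1/K<\pi_ke^{-\lambda}$. The sum is thus at most $\lambda e^{-\lambda}e^{55/K}\le e^{-1+55/K}$. Taking $\eta\le\epsilon/(6K)$ completes the proof.
\end{proof}

We do not know whether negative association alone guarantees the fraction $1/e$.

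\section{Heterogeneous preferences}\label{sec:hetero}

In this section the locations are independent, and the system earns $v_k\in[0,1]$ when the customer joins location $k$. Let $\val$ and $\valD$ be its optimal expected earnings under centralized and decentralized signaling. MIC proved that $\valD\ge[1-(1-1/K)^K]\val$ if $\expec[H_k]<0$ for all $k$, and asked whether this assumption can be dropped. It cannot.

\begin{theorem}\label{thm:hetero}
Let $K\ge2$.
\begin{enumerate}
\item[\textup{(a)}] Every system with independent locations satisfies $\valD\ge(\val/K)^K$.
\item[\textup{(b)}] For every $\epsilon\in(0,1)$, there is a system with independent two-state locations and strictly positive $v_k$ such that
\[
\val\ge K\epsilon(1-\epsilon)^{K-1}\qquad\text{and}\qquad\valD\le(K^{2K-1}+1)\,\epsilon^K .
\]
\end{enumerate}
In particular, the infimum of $\valD/\val$ is zero, and the exponent $K$ in \textup{(a)} cannot be lowered.
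\end{theorem}

\begin{proof}
\textsf{Part (a).} Assume $\val>0$. Under an optimal centralized mechanism, there is a location $k$ such that the event $R$ of joining $k$ satisfies $v_k\prob(R)\ge\val/K$. Joining $k$ is optimal for the customer given $R$. Let each location $\ell$ send $1$ with probability $\prob(R|\om_\ell)$. All locations send $1$ with probability $\prob(R)^K$, and then the posterior mean of each $H_\ell$ is $\expec[H_\ell|R]$. So joining $k$ is again optimal, and $\valD\ge v_k\prob(R)^K\ge(\val/K)^K$.

\textsf{Part (b).} Each location is independently \emph{rare} with probability $\epsilon$ and \emph{common} otherwise. Location $1$ has $v_1=1$, with payoff $K-1$ when rare and $-1$ when common. Each location $\ell\ge2$ has $v_\ell=\epsilon^K$, with payoff $-K(K-1)$ when rare and $K$ when common.

A centralized mechanism can announce whether exactly one location is rare. On that event, each location is rare with probability $1/K$, so every posterior mean is zero and the customer joins location $1$. This gives the bound on $\val$.

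Under a decentralized mechanism, let $p_\ell$ be the posterior probability that $\ell$ is rare. The $p_\ell$ are independent and have mean $\epsilon$. The posterior mean payoff is $Kp_1-1\le K-1$ at location $1$, and $K-K^2p_\ell$ at location $\ell\ge2$. Joining location $1$ thus requires $p_1\ge1/K$ and $p_\ell\ge1/K^2$ for all $\ell\ge2$. By Markov's inequality, this has probability at most $K\epsilon(K^2\epsilon)^{K-1}$. The other locations contribute at most $\epsilon^K$.
\end{proof}

For $K=2$ and $\epsilon<1/2$, only location $2$ violates the assumption of MIC. Adding locations with constant negative payoff shows that, for every $K\ge2$, a single violation rules out any multiplicative guarantee.

\section{Proofs and supporting results}\label{sec:proofs}

\subsection{Supporting material for Section~\ref{sec:graph}}\label{sec:proof-graph}

We prove three lemmas and then Proposition~\ref{prop:main}. The first lemma reduces arbitrary local signals to two classes.

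\begin{lemma}\label{lem:active}
Let $\eta\in(0,1)$, $C\ge1$, and $X\ge C/\eta^2$. Suppose that each $\Omega_k$ contains states $\bot$ and $\busy$ with $h_k(\bot)=-X$ and $h_k(\busy)=-1$, and that $h_k\ge0$ at all other states, which we call good. Suppose also that the probability that some location is in a good state is at most $\eta$, and that
\[
\expec[H_k^+]\le1,\qquad\mu(\busy,\omega_{-k})\le C\mu(\bot,\omega_{-k})\qquad\text{for all }k\text{ and }\omega_{-k}.
\]
Given a decentralized mechanism, call $s_k$ \emph{active} if $\sigma_k(s_k|\bot)\le\eta\,\sigma_k(s_k|\busy)$. Let $a_k(\omega_k)$ be the probability that location $k$ sends an active signal in state $\omega_k$. Then:
\begin{enumerate}
\item $a_k(\bot)\le\eta$;
\item $\prob(\hat s\in D)\le\expec[H_k^+\ind\{\hat s\in D\}]+\eta$ for every $D\subseteq J_k$;
\item $\prob(\hat s\in J_k,\ \om_k\ne\busy)\le2\eta$;
\item $\prob(\hat s\in J_k,\ \hat s_k\text{ is inactive})\le3\eta$.
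\end{enumerate}
\end{lemma}

\begin{proof}
Part~1 follows by summing the defining inequality over the active signals. For $D\subseteq J_k$, summing the inequality in \eqref{eq:T} over $s\in D$ gives
\[
\prob(\hat s\in D,\om_k=\busy)+X\prob(\hat s\in D,\om_k=\bot)\le\expec[H_k^+\ind\{\hat s\in D\}]\le1 .
\]
Since $X\ge1$ and good states have probability at most $\eta$, this proves part~2. It also gives $\prob(\hat s\in J_k,\om_k=\bot)\le1/X\le\eta$, and hence part~3.

If $s_k$ is inactive, then for every $\omega_{-k}$,
\[
\mu(\busy,\omega_{-k})\,\sigma_k(s_k|\busy)\le\frac C\eta\,\mu(\bot,\omega_{-k})\,\sigma_k(s_k|\bot).
\]
Multiply by $\prod_{\ell\ne k}\sigma_\ell(s_\ell|\omega_\ell)$, and sum over $\omega_{-k}$ and over those $s\in J_k$ with $s_k$ inactive. We obtain
\[
\prob(\hat s\in J_k,\ \hat s_k\text{ is inactive},\ \om_k=\busy)\le\frac C\eta\prob(\hat s\in J_k,\om_k=\bot)\le\frac{C}{\eta X}\le\eta .
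\]
Adding part~3 proves part~4.
\end{proof}

The second lemma describes the ladder. Its rungs are the strings in $L=\{0,1\}^n$, ordered lexicographically. Draw $j$ uniformly from $\{0,\dots,n-1\}$, and then draw $u$ uniformly from $\{0,1\}^j$. Given $u$, draw $\hat x,\hat y_1,\dots,\hat y_K$ independently, with $\hat x$ uniform on the rungs with prefix $u1$, and each $\hat y_\ell$ uniform on the rungs with prefix $u0$. Then $\hat y_\ell<\hat x$ for all $\ell$.

\begin{lemma}\label{lem:ladder}
For any functions $a_1,\dots,a_K\colon L\to[0,1]$, there is a random stable set $\hat I$ of $G$ such that, for all $k$,
\[
\expec\Bigl[a_k(\hat x)\prod_{\ell\in N(k)}\bigl(1-a_\ell(\hat y_\ell)\bigr)\Bigr]\le\prob(k\in\hat I)+\frac K{2\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $\bar a_\ell(u)$ be the average of $a_\ell$ over the rungs with prefix $u$, and put
\[
d_\ell(u)=\bar a_\ell(u1)-\bar a_\ell(u)=\bar a_\ell(u)-\bar a_\ell(u0).
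\]
Along the prefixes of a uniformly random rung, $\bar a_\ell$ is a $[0,1]$-valued martingale with increments $\pm d_\ell$. The $n$ increments are orthogonal, so their second moments sum to at most $1/4$. As $j$ is uniform, $\expec[d_\ell(u)^2]\le1/(4n)$, and therefore $\expec|d_\ell(u)|\le1/(2\sqrt n)$.

The left side of the claim equals $\expec[\bar a_k(u1)\prod_{\ell\in N(k)}(1-\bar a_\ell(u0))]$. This product has at most $K$ factors, all in $[0,1]$. Replacing them one at a time bounds it by
\[
\expec\Bigl[\bar a_k(u)\prod_{\ell\in N(k)}\bigl(1-\bar a_\ell(u)\bigr)\Bigr]+\frac K{2\sqrt n}.
\]
Given $u$, mark each location $\ell$ independently with probability $\bar a_\ell(u)$. Let $\hat I$ consist of the marked locations that have no marked neighbor. This set is stable, and the last expectation is $\prob(k\in\hat I)$.
\end{proof}

The third lemma adds a rung without creating dependence between nonadjacent sets of locations.

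\begin{lemma}\label{lem:split}
Let $\mu$ have full support on $\prod_\ell\Omega_\ell$ and dependency graph $G$. Let $\bot\in\Omega_k$, and let $\nu$ be a distribution with full support on $\prod_{\ell\in N(k)}\Omega_\ell$. For all small $\delta>0$, we can add a new state $*$ to $\Omega_k$ and find a distribution $\mu'$ with full support and dependency graph $G$ such that:
\begin{enumerate}
\item identifying $*$ with $\bot$ turns $\mu'$ into $\mu$;
\item $\mu'(\om_k=*)=\delta$, and the conditional distribution of $\om_{N(k)}$ given $\om_k=*$ is $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=[K]\setminus(N(k)\cup\{k\})$. Subscripts on distributions denote marginals, and $e_*$ and $e_\bot$ denote point masses in coordinate $k$. Define
\[
\mu'=\mu+\delta\,(e_*-e_\bot)\otimes\nu\otimes\mu_M .
\]
For small $\delta$, this is a distribution with full support, and properties~1 and~2 are clear.

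Let $A$ and $B$ be disjoint sets with no edge between them. If neither contains $k$, then $\mu'_{A\cup B}=\mu_{A\cup B}$, which is a product. Otherwise, say $k\in A$, so that $B\subseteq M$. Since $\mu_{A\cup B}=\mu_A\otimes\mu_B$ and $\mu_{(A\cap M)\cup B}=\mu_{A\cap M}\otimes\mu_B$, we have
\[
\mu'_{A\cup B}=\bigl[\mu_A+\delta\,(e_*-e_\bot)\otimes\nu_{A\cap N(k)}\otimes\mu_{A\cap M}\bigr]\otimes\mu_B .
\]
Thus $\om_A$ and $\om_B$ are independent under $\mu'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $\eta\in(0,1)$ with $(2K+6)\eta\le\epsilon$, and choose $n$ with $K/(2\sqrt n)\le\eta$. For $t\in L$, let $w(t)=\prob(\hat x=t)$. Let $\nu_{k,t}$ be the conditional distribution of $(\hat y_\ell)_{\ell\in N(k)}$ given $\hat x=t$; it is supported on rungs below $t$. If $w(t)=0$, let $\nu_{k,t}$ be the point mass at $(\busy,\dots,\busy)$.

\textsf{The system.} Start from $\mu^0$. Go through the pairs $(t,k)\in L\times[K]$ in increasing order of $t$, breaking ties by $k$. At step $(t,k)$, use Lemma~\ref{lem:split} to add a state named $t$ to location $k$, with probability $\delta_{k,t}$ and with
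\[
\nu=(1-\eta)\nu_{k,t}+\eta\cdot(\text{uniform distribution on the current states of }N(k)).
\]
This is well defined, because all rungs below $t$ are already present at every location. Choose the first $\delta_{k,t}$ to be at most $\eta/2$, and each later one to be at most $\eta/2$ times its predecessor. Then all the $\delta$'s sum to at most $\eta$, and those chosen after $\delta_{k,t}$ sum to at most $\eta\delta_{k,t}$.

The final distribution $\mu$ has full support and dependency graph $G$. Identifying all rungs with $\bot$ turns it into $\mu^0$. Since each step only subdivides a state $\bot$, we have $\prob(\om_k=t)=\delta_{k,t}$ and
\begin{equation}\label{eq:conditional}
\prob(\om_{N(k)}=y\mid\om_k=t)\ge(1-\eta)\,\nu_{k,t}(y)\qquad\text{for all }y .
\end{equation}
By full support, there is a finite $C\ge1$ with $\mu(\busy,\omega_{-k})\le C\mu(\bot,\omega_{-k})$ for all $k$ and $\omega_{-k}$. Take any $X\ge C/\eta^2$, and set
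\[
h_k(\bot)=-X,\qquad h_k(\busy)=-1,\qquad h_k(t)=\frac{\tau_k\,w(t)}{\delta_{k,t}}\quad\text{for }t\in L .
\]
Then $\expec[H_k^+]=\tau_k\le1$, so Lemma~\ref{lem:active} applies, with the rungs as the good states.

\textsf{Part (i).} Define the events $E_k$ in the new system by identifying rungs with $\bot$. Toss an independent coin of bias $1-\eta$. If some location is on a rung, let $R_k$ occur for the location $k$ whose current state was added last in the construction. If no location is on a rung, let $R_k$ occur when $E_k$ occurs and the coin shows heads. These events are disjoint, and $\om_k\ne\bot$ on $R_k$.

If $\om_k=t$, then $R_k$ fails only when a state added after step $(t,k)$ is present. Hence $\prob(R_k,\om_k=t)\ge(1-\eta)\delta_{k,t}$. Also, $\prob(R_k,\om_k=\busy)\le(1-\eta)\tau_k$. Therefore
\[
\expec[H_k\ind_{R_k}]\ge(1-\eta)\tau_k\sum_tw(t)-(1-\eta)\tau_k=0 .
\]
Some $R_\ell$ occurs whenever some $E_k$ occurs and the coin shows heads. So \eqref{eq:admissible} gives $\thput\ge(1-\eta)\sum_k\tau_k\ge\sum_k\tau_k-\epsilon$.

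\textsf{Part (ii).} Fix a decentralized mechanism, and let $a_k$ be as in Lemma~\ref{lem:active}. Apply Lemma~\ref{lem:ladder} to the restrictions of the $a_k$ to $L$, obtaining $\hat I$. We split $J_k$ into three parts.

First, the part where $k$ is inactive has probability at most $3\eta$, by part~4 of Lemma~\ref{lem:active}.

Second, consider the part where $k$ and some neighbor $\ell$ are both active. By part~3 of Lemma~\ref{lem:active}, we have $\om_k=\busy$ there, except on an event of probability at most $2\eta$. The event that $\ell$ is active and $\om_\ell\ne\busy$ has probability at most $a_\ell(\bot)+\eta\le2\eta$. So this part has probability at most
\[
2K\eta+\sum_{\ell\in N(k)}\mu^0(\om_k=\om_\ell=\busy).
\]

Third, consider the part where $k$ is active and no neighbor is. By part~2 of Lemma~\ref{lem:active} and the conditional independence of the signals, its probability is at most
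\begin{align*}
\eta+\expec\Bigl[H_k^+\,a_k(\om_k)\prod_{\ell\in N(k)}\bigl(1-a_\ell(\om_\ell)\bigr)\Bigr]
&=\eta+\tau_k\sum_tw(t)\,a_k(t)\expec\Bigl[\prod_{\ell\in N(k)}\bigl(1-a_\ell(\om_\ell)\bigr)\Bigm|\om_k=t\Bigr]\\
&\le2\eta+\tau_k\expec\Bigl[a_k(\hat x)\prod_{\ell\in N(k)}\bigl(1-a_\ell(\hat y_\ell)\bigr)\Bigr]\\
&\le3\eta+\tau_k\prob(k\in\hat I).
\end{align*}
The first inequality holds because, by \eqref{eq:conditional}, the conditional distribution of $\om_{N(k)}$ is within total variation distance $\eta$ of $\nu_{k,t}$. The second is Lemma~\ref{lem:ladder}. The error terms in the three parts add up to $(2K+6)\eta\le\epsilon$.

\textsf{Part (iii).} Suppose that $\{\om_k=\busy\}$ and $\{\om_\ell=\busy\}$ are negatively correlated under $\mu^0$. Then so are their complements $\{\om_k=\bot\}$ and $\{\om_\ell=\bot\}$. Since $\mu$ is within total variation distance $\eta$ of $\mu^0$, the latter two events remain negatively correlated under $\mu$ if $\eta$ is small. With $\mu$ fixed and $X\to\infty$,
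\[
\cov(H_k,H_\ell)=X^2\cov\bigl(\ind\{\om_k=\bot\},\ind\{\om_\ell=\bot\}\bigr)+O(X).
\]
Parts (i) and (ii) hold for all large $X$, so we may choose $X$ to make all these covariances negative.
\end{proof}

\subsection{Supporting material for Section~\ref{sec:negative}}

\begin{lemma}\label{lem:example}
Fix $\kappa>0$. For all small $\delta>0$, the payoffs in the proof of Theorem~\ref{thm:negative-tight} are conditionally NQD and negatively associated.
\end{lemma}

\begin{proof}
The payoffs are strictly increasing in the states, so we work with the states. Nondecreasing functions are, up to constants, nonnegative combinations of indicators of increasing events. It thus suffices to check covariances of increasing events.

\textsf{Conditional NQD.} Fix $k\ne\ell$. For $j\ne k,\ell$, let $w_j(\bot)\ge w_j(\busy)\ge w_j(\good)$ be the probabilities of silence. Put $Z=\prod_{j\ne k,\ell}(w_j(\bot)+w_j(\busy))$, which is positive whenever the conditioning event is possible. Up to normalization, the conditional distribution of $(\om_k,\om_\ell)$ is
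\[
\begin{array}{c|ccc}
 &\bot&\busy&\good\\\hline
\bot&Z(r+2\kappa)+c_1&Z(r+\kappa)&c_2\\
\busy&Z(r+\kappa)&Zr&0\\
\good&c_2&0&0
\end{array}
\]
Here $r\in[1,1+\kappa K]$ is one plus $\kappa$ times a weighted average of the number of other locations in state $\bot$. The term $c_1\le\delta KZ$ comes from the vectors in which another location is in state $\good$, and $c_2\ge0$.

The event that one coordinate equals $\good$ is disjoint from the event that the other is at least $\busy$. So the only pair to check is $\{\om_k\ge\busy\}$ and $\{\om_\ell\ge\busy\}$. Their covariance is nonpositive exactly when
\[
Zr\,\bigl[Z(r+2\kappa)+c_1\bigr]\le\bigl[Z(r+\kappa)+c_2\bigr]^2 .
\]
This holds if $rc_1\le Z\kappa^2$, and hence for all cutoff rules once $\delta K(1+\kappa K)\le\kappa^2$.

\textsf{Negative association.} Let $\mathcal A$ and $\mathcal B$ be increasing events that depend on disjoint sets of locations $A$ and $B$. We may assume that neither contains the vector with all entries $\bot$, since such an event is sure. If $\mathcal A$ contains no vector in $\{\bot,\busy\}^K$, then on $\mathcal A$ some location of $A$ is in state $\good$. All locations of $B$ are then in state $\bot$, so $\prob(\mathcal A\cap\mathcal B)=0$. The same holds with the roles reversed.

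In the remaining case, the two indicators restrict to nonconstant nondecreasing functions $\phi,\psi$ on $\{\bot,\busy\}^K$. Let $\xi_i=1$ in state $\busy$ and $\xi_i=-1$ in state $\bot$. For $\delta=0$, the density of $\mu$ with respect to the uniform distribution $U$ is $1-\kappa'\sum_i\xi_i$, where $\kappa'=\kappa/(2+\kappa K)$. Expanding the covariance, and using the independence of $\om_A$ and $\om_B$ under $U$, gives
\[
\cov(\phi,\psi)=-(\kappa')^2\,\expec_U\Bigl[\phi\sum_{i\in A}\xi_i\Bigr]\expec_U\Bigl[\psi\sum_{i\in B}\xi_i\Bigr]<0 .
\]
Both expectations are positive because $\phi$ and $\psi$ are nondecreasing and nonconstant. There are finitely many pairs $(\mathcal A,\mathcal B)$, so these strict inequalities persist for small $\delta>0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Arieli et~al.(2025)]{AGZ}
I.~Arieli, R.~Gradwohl, and Y.~Zeng. Working paper on decentralized persuasion, 2025.

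\bibitem[Correa et~al.(2026)]{Correa}
J.~Correa, M.~Fichtl, R.~Jlibene, R.~Laraki, V.~Livanos, K.~Schewior, and V.~Verdugo. Threshold dynamics and correlated prophet inequalities. arXiv:2607.09887, 2026.

\bibitem[Drucker(2011)]{Drucker}
A.~Drucker. High-confidence predictions under adversarial uncertainty. arXiv:1101.4446, 2011.

\bibitem[Dughmi and Xu(2016)]{DX}
S.~Dughmi and H.~Xu. Algorithmic Bayesian persuasion. In \emph{Proceedings of STOC}, 2016.

\bibitem[Feldman(2026)]{Feldman}
M.~Feldman. When your signal matters to a rival: Truthful auctions with interdependent values. arXiv:2612.01633, 2026.

\bibitem[Gradwohl et~al.(2022)]{GHHS}
R.~Gradwohl, N.~Hahn, M.~Hoefer, and R.~Smorodinsky. Algorithms for persuasion with limited communication. \emph{Mathematics of Operations Research}, 47(3), 2022.

\bibitem[Janson(2004)]{Janson}
S.~Janson. Large deviations for sums of partly dependent random variables. \emph{Random Structures \& Algorithms}, 24(3):234--248, 2004.

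\bibitem[Jia et~al.(2026)]{JWX}
S.~Jia, K.~Wang, and R.~Xu. Persuasion by parts. arXiv:2611.02845, 2026.

\bibitem[Joag-Dev and Proschan(1983)]{JP}
K.~Joag-Dev and F.~Proschan. Negative association of random variables with applications. \emph{Annals of Statistics}, 11(1):286--295, 1983.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 101(6):2590--2615, 2011.

\bibitem[Karlin and Rinott(1980)]{KR}
S.~Karlin and Y.~Rinott. Classes of orderings of measures and related correlation inequalities II: Multivariate reverse rule distributions. \emph{Journal of Multivariate Analysis}, 10(4):499--516, 1980.

\bibitem[Kulpa(1997)]{Kulpa}
W.~Kulpa. The Poincar\'e--Miranda theorem. \emph{American Mathematical Monthly}, 104(6):545--550, 1997.

\bibitem[Lehmann(1966)]{Lehmann}
E.~L. Lehmann. Some concepts of dependence. \emph{Annals of Mathematical Statistics}, 37(5):1137--1153, 1966.

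\bibitem[Mirzavand Boroujeni et~al.(2025)]{MIC}
N.~Mirzavand Boroujeni, K.~Iyer, and W.~L. Cooper. Decentralized signaling mechanisms. arXiv:2504.14163, 2025.

\bibitem[Qiao and Valiant(2019)]{QV}
M.~Qiao and G.~Valiant. A theory of selective prediction. arXiv:1902.04256, 2019.

\bibitem[Rinott and Samuel-Cahn(1987)]{RSC}
Y.~Rinott and E.~Samuel-Cahn. Comparisons of optimal stopping values and prophet inequalities for negatively dependent random variables. \emph{Annals of Statistics}, 15(4):1482--1490, 1987.

\bibitem[Valiant and Vazirani(1986)]{VV}
L.~G. Valiant and V.~V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoretical Computer Science}, 47:85--93, 1986.

\end{thebibliography}

\end{document}
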